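# A short proof of the Guo–Wang–Zhang theorem on Hörmander operators satisfying Bourgain's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Wang and Zhang proved that positive-definite Hörmander operators satisfying Bourgain's condition obey the sharp $L^q$ decay estimate for $q>2+2.5921/n+O(n^{-2})$. We give a short proof, with $2.5837\ldots$ in place of $2.5921$. It uses no broad norms, transverse equidistribution, nested polynomial Wolff axiom or brooms. We also give a short proof, in a larger range, of their counterexample when Bourgain's condition fails.

## 1. Introduction

Let $n\ge3$ and $d=n-1$, and write $z=(x,t)\in\mathbb R^d\times\mathbb R$. Consider
$$T_Nf(z)=\int_{\mathbb R^d}e^{iN\phi(z,\xi)}a(z,\xi)f(\xi)\,d\xi,\qquad N\ge1,$$
where $a\in C_c^\infty$ and $\phi$ is real and smooth near $\operatorname{supp}a$. Hörmander's conditions are:

- **(H1)** $\nabla_z\nabla_\xi\phi$ has rank $d$.
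- **(H2)** The hypersurfaces $\xi\mapsto\nabla_z\phi(z,\xi)$ have nondegenerate second fundamental form.

Condition **(H2⁺)** asks that this form be definite.

By (H1), the level sets of $\nabla_\xi\phi(\cdot,\xi)$ are curves. Let $H$ be the restriction of $\nabla_\xi^2\phi(\cdot,\xi)$ to such a curve. Its derivative $H'$ is a nonzero multiple of the second fundamental form. *Bourgain's condition* holds at $(z,\xi)$ if
$$H''\text{ is a scalar multiple of }H'\text{ at }z.$$
This is unaffected by changes of variable in $z$, and by adding functions of $z$ or of $\xi$ to $\phi$. It is also unaffected by changes of variable in $\xi$, which replace $H$ by $A^{T}HA+A_0$ with $A,A_0$ constant along the curve. In the normal form used in [GWZ], the curve through the origin is the $t$-axis, so the definition agrees with theirs.

### Previous results

Hörmander [H] asked for which $q$ one has
$$\|T_Nf\|_q\lesssim N^{-n/q}\|f\|_\infty. \tag{1}$$
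Stein [S] proved (1) for $q\ge p_0:=2+4/d$. Bourgain [B] showed that it can fail for some $q>2n/(n-1)$. Under (H2⁺), Guth, Hickman and Iliopoulou [GHI] found the sharp general range, $q>2+\frac8{3n}+O(n^{-2})$.

The main theorem of Guo, Wang and Zhang [GWZ, Theorem 1.3] gives (1) for
$$q>2+2.5921/n+O(n^{-2})$$
under (H1), (H2⁺) and Bourgain's condition. To our knowledge this is the best high-dimensional result for this class, and theirs is its only proof. They also showed that if Bourgain's condition fails, then (1) fails for $q<\frac{2(2n^2+n-1)}{2n^2-n-2}$ [GWZ, Theorem 1.1].

More is known for special phases. For the paraboloid, Wang and Wu [WW] obtained the coefficient $28/11$, and X. Wang [Wa1] obtained $2.5863\ldots$ by a different combination of methods. OpenAI has announced a proof of the Euclidean local smoothing conjecture, which implies the restriction and Bochner–Riesz conjectures (see [Wa2]). These results do not cover general phases satisfying Bourgain's condition, and we do not use them.

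### Results

Put
$$\beta=\Big(1-\frac1n\Big)^{\lfloor n/2\rfloor},\qquad p=2+\frac{4(2\beta+1)}{(n-1)(4\beta+1)}.$$

**Theorem 1.** *Assume (H1), (H2⁺), and Bourgain's condition at every point of $\operatorname{supp}a$. Then $\|T_Nf\|_q\lesssim N^{-n/q}\|f\|_q$ for every $q>p$. In particular (1) holds for $q>p$.*

Since $\beta=e^{-1/2}+O(1/n)$, we have
$$p=2+\frac cn+O(n^{-2}),\qquad c=\frac{4(2+\sqrt e)}{4+\sqrt e}=2.5837\ldots$$
So Theorem 1 contains [GWZ, Theorem 1.3]. We claim no records in low dimensions.

**Theorem 2.** *Assume (H1) and (H2), and that Bourgain's condition fails at a point of $\operatorname{supp}a$. Then (1) fails for every $q<\frac{2(7n-1)}{7n-8}$.*

This is the range of [GWZ, Theorem 1.1] for $n=3$, and a larger range for $n\ge4$. Their remaining theorem, the polynomial Wolff axiom, follows from Lemma 5 below.

### What is new in the proof

The proof in [GWZ] runs two polynomial partitioning algorithms on a broad norm of $T_Nf$. It follows wave packets through many scales using transverse equidistribution, and it needs a nested Wolff axiom, brooms, and an uncertainty principle for varieties.

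We follow instead the scheme of Wang and Wu [WW], in which refined decoupling and a two-ends induction reduce the problem to counting incidences. This scheme was adapted to variable coefficients in [GWX, BHR]. It was combined with broad norms and polynomial Kakeya estimates in [Wa1]. Two observations make our incidence count short.

1. Removing heavy bushes *at every angular scale* bounds the weight of the tubes through any two points (Lemma 4). This bound does the work of $(n/2)$-broadness, with no narrow case to treat. It is strong enough that the single-scale Wolff axiom suffices.
2. Choosing an extremal subconfiguration replaces the partitioning algorithms by one partitioning step in each dimension (Proposition 6).

### Tools

Besides textbook analysis, we use the following results. None involves Bourgain's condition.

**(A)** [H, S] If $\nabla_x\nabla_\xi\phi$ is invertible, then $\|T_Nf(\cdot,t)\|_2\lesssim N^{-d/2}\|f\|_2$. Under (H1) and (H2), $\|T_Nf\|_{p_0}\lesssim N^{-n/p_0}\|f\|_2$.

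**(B)** Decoupling [BD]. Let $A$ be symmetric with $\|A-\mathrm{Id}\|\le\frac12$, and partition $[-1,1]^d$ into cubes $\theta$ of side $1/K$. Suppose $g_\theta$ has Fourier support within $K^{-2}$ of $\{(\omega,\frac12\langle A\omega,\omega\rangle):\omega\in2\theta\}$. Then
$$\Big\|\sum g_\theta\Big\|_{p_0}\lesssim_\epsilon K^\epsilon\Big(\sum\|g_\theta\|_{p_0}^2\Big)^{1/2}.$$

**(C)** Polynomial partitioning [GK]. Given $P$ points in $\mathbb R^j$ and $D\ge1$, there is a nonzero polynomial of degree at most $D$ such that each cell contains $O_j(D^{-j}P)$ of the points. A cell is a component of the complement of the zero set.

**(D)** Basic semialgebraic geometry [vdD; YC, Corollary 5.7]. Call a set or map *tame* if it is semialgebraic of bounded complexity.

- A set defined from tame sets by a fixed first-order formula is tame. A tame set has $O(1)$ connected components, and its frontier $\overline Z\setminus Z$ has smaller dimension.
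- A projection of a tame set has a tame section, which is $C^1$ off a tame set of lower dimension.
- Let $Z$ be tame of dimension at most $j$. Its intersection with a ball of radius $r$ is covered by $O((r/s)^j)$ balls of radius $s\le r$.
- Up to a tame set of dimension less than $j$, such a $Z$ is a union of $O(1)$ tame $C^1$ graphs, with derivative $O(1)$, over open subsets of coordinate $j$-planes. (Sort the smooth points by the coordinate projection with largest Jacobian, and take cell decompositions.)

## 2. Normalisation and wave packets

In Sections 2–6 we prove Theorem 1. Put $Q_0=[-\frac12,\frac12]^n$ and $\Omega=[-\frac12,\frac12]^d$. Fix a small $c_n>0$ and constants $C_l$. Call a pair $(\phi,a)$ on $\mathbb R^n\times\mathbb R^d$ *admissible* if:

- $\phi=x\cdot\xi+\frac12t|\xi|^2+\mathcal E(z,\xi)$, where $\mathcal E(0,\xi)=0$ and $|\partial_\xi^\nu\nabla_z\mathcal E|\le c_n$ for $|\nu|\le2$;
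- the derivatives of order $l\ge0$ of $\nabla_z\mathcal E$ and of $a$ are bounded by $C_l$;
- $a$ vanishes for $\xi\notin\Omega$, and Bourgain's condition holds on $\operatorname{supp}a$.

It suffices to treat admissible pairs with $a$ supported in $Q_0\times\Omega$. To see this, use a partition of unity to work near one point, say the origin. Subtract $\phi(0,\xi)$ and a linear function of $z$. After a linear change in $z$ and a change of variable in $\xi$,
$$\phi=x\cdot\xi+\tfrac12t|\xi|^2+t\,O(|\xi|^3)+O(|z|^2).$$
For small $\rho$, cut off both error terms smoothly to $|\xi|\le\rho$, and the second also to $|z|\le\rho^3$. This gives the required form and does not change $\phi$ near the origin.

For $0<r\le1$ and any $z_0$, admissibility is preserved, with the same constants, by the rescaling
$$(\phi,a)\mapsto\Big(\frac{\phi(z_0+rz,\xi)-\phi(z_0,\xi)}r,\ a(z_0+rz,\xi)\Big). \tag{2}$$

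**Notation.** Fix $0<\eta<1/100$ and let $N$ be large. Put $\delta=N^{-1/2}$, and let $K$ be the least power of $2$ with $K\ge N^\eta$. Implicit constants and complexity bounds may depend on $n$, $\eta$ and the $C_l$. We write $X\lessapprox X'$ if $X\lesssim K^{C}X'$ with an exponent $C$ that *depends only on $n$*.

**Curves.** For $y=(\xi_y,v_y)\in[-1,1]^d\times\mathbb R^d$, let $x=\gamma(y,t)$ be the unique solution of $\nabla_\xi\phi(x,t,\xi_y)=v_y$. We call $\xi_y$ the *direction* of $y$. We have
$$\Delta_y(z):=|\nabla_\xi\phi(z,\xi_y)-v_y|\sim|x-\gamma(y,t)|.$$
Put $H(y,t)=\nabla^2_\xi\phi(\gamma(y,t),t,\xi_y)$. Then $H'=\partial_tH=\mathrm{Id}+O(c_n)$. Differentiating the equation for $\gamma$ gives
$$d_y\gamma=(\nabla_x\nabla_\xi\phi)^{-1}(dv-H\,d\xi). \tag{3}$$

For $z\ne z'$ put $\Psi=\phi(z,\cdot)-\phi(z',\cdot)$. Throughout $[-1,1]^d$ we have $|\nabla^2\Psi|\lesssim|z-z'|$ and
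$$|\partial_i\Psi|\gtrsim|z-z'|\ \text{ for a fixed }i,\qquad\text{or}\qquad\pm\nabla^2\Psi\gtrsim|z-z'|\,\mathrm{Id}. \tag{4}$$
The first alternative holds if $|x-x'|\ge10d|t-t'|$, and the second holds otherwise.

Say that $y$ *passes through* $z$ if $\Delta_y(z)\le K\delta$. If $y$ passes through $z$ and $z'$, then $|\nabla\Psi(\xi_y)|\le2K\delta$. So by (4),
$$\operatorname{diam}\{\xi_y: y\text{ passes through }z\text{ and }z'\}\lesssim K\delta/|z-z'|. \tag{5}$$

**Wave packets.** Choose a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{i\in\mathbb Z^d}\psi(\cdot-i)^2=1$. For $y\in\delta\mathbb Z^{2d}$ put
$$\psi_y(\xi)=\psi\big((\xi-\xi_y)/\delta\big)e^{-iNv_y\cdot\xi}.$$
For $f$ supported in $\Omega$, Fourier series give $f=\sum c_y\psi_y$ with $c_y=(2\pi\delta)^{-d}\langle f,\psi_y\rangle$. Integration by parts gives, for $|z|\lesssim1$ and every $m$,
$$|T_N\psi_y(z)|\lesssim_m\delta^d(1+\Delta_y(z)/\delta)^{-m}. \tag{6}$$
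So the terms with $|v_y|$ larger than a suitable constant contribute $O(N^{-\infty})\|f\|_2$ on $Q_0$, and we discard them.

The remaining $y$ with $c_y\ne0$ are called *tubes*, and $w_y=|c_y|^2$ is the *weight* of $y$. For a set $\mathbb T$ of tubes, let $w(\mathbb T)$ be its total weight, $\mathbb T(z)$ the set of its tubes through $z$, and $f_{\mathbb T}=\sum_{y\in\mathbb T}c_y\psi_y$.

Let $[f]_N^2$ be the supremum of the averages of $|f|^2$ over cubes of side at least $N^{-1/2}$. In Sections 3–5 we normalise $[f]_N=1$. Parseval's identity in each direction then gives
$$\|f_{\mathbb T}\|_2^2\lesssim\delta^dw(\mathbb T)\lesssim\|f\|_2^2,\qquad[f_{\mathbb T}]_N\lesssim1,\qquad\sum_{y:\,\xi_y=\xi}w_y\lesssim1\ \text{ for each }\xi. \tag{7}$$

## 3. Refined decoupling

Refined decoupling is due to Guth, Iosevich, Ou and Wang [GIOW] and independently to Du and Zhang. See [ILX] for variable coefficients and [CLPY] for a weighted formulation. We deduce the form we need directly from (B), freezing coefficients in the spirit of [BHS].

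**Lemma 3.** *Let $\mathbb T$ be a nonempty set of tubes. Put $F=T_Nf_{\mathbb T}$, $W=w(\mathbb T)$, and*
$$M(z)=\sum_{y\in\mathbb T}w_y(1+\Delta_y(z)/\delta)^{-m},\qquad m=10n/\eta.$$
*Then*
$$\int_{Q_0}|F|^{p_0}M^{-2/d}\lessapprox\delta^{3d+4}W.$$

*Proof.* Insert in $a$ a smooth cutoff in $z$ that equals $1$ on $Q_0$. For a dyadic cube $\tau\subset\mathbb R^d$ of side $\sigma\ge\delta$, form $F_\tau,M_\tau,W_\tau$ from the tubes with direction in $\tau$, omitting cubes with no tubes. Put
$$\mathcal A(\sigma)=\sum_\tau\int|F_\tau|^{p_0}M_\tau^{-2/d}.$$
The integral in the lemma is $\lessapprox\mathcal A(K^{-3})$. By (6) and Cauchy–Schwarz,
$$|F_\tau|^2\lesssim\delta^d\sigma^dM_\tau. \tag{8}$$
Since $p_0/2-2/d=1$ and $\int_{|z|\lesssim1}M\lesssim\delta^dW$, this gives $\mathcal A(\sigma)\lessapprox\delta^{3d+4}W$ for $\sigma\le K^3\delta$. So it suffices to prove
$$\mathcal A(\sigma)\lesssim K^\eta\mathcal A(\sigma/K)+O(N^{-\infty})W\qquad(K^3\delta\le\sigma\le K^{-3}) \tag{9}$$
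and iterate at most $1/\eta$ times.

Fix $\tau$ with centre $\xi_\tau$. Use the coordinates $(u,t)$, where $u=\nabla_\xi\phi(z,\xi_\tau)$. By Taylor's theorem,
$$\Phi:=N\big(\phi(z,\xi_\tau+\sigma\omega)-\phi(z,\xi_\tau)\big)=N\sigma\,u\cdot\omega+\tfrac12N\sigma^2\langle H(\xi_\tau,u,t)\omega,\omega\rangle+N\sigma^3R(u,t,\omega),$$
where $R$ has bounded derivatives. Put $u'=N\sigma u$ and $t'=N\sigma^2t$. The Jacobian of $z\mapsto(u',t')$ is comparable to a constant.

Tile $(u',t')$-space by cubes $Q$ of side $K^3$. Take smooth cutoffs $\chi_Q\ge0$ adapted to $2Q$ with $\sum\chi_Q^{p_0}\sim1$. Only $N^{O(1)}$ cubes matter. We need two facts about each.

*The weights are nearly constant on $2Q$.* For $\xi_y\in\tau$, the function $\nabla_\xi\phi(z,\xi_y)-u$ is $O(\sigma)$-Lipschitz in $(u,t)$. On $2Q$, the variable $u$ varies by $O(\delta)$ and $t$ by $O(\delta/\sigma)$. Hence $\Delta_y$ varies by $O(\delta)$. So for each subcube $\tau'\subset\tau$ of side $\sigma/K$, the function $M_{\tau'}$ is comparable on $2Q$ to its value $M_{\tau'}(Q)$ at the centre.

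*The phase is nearly that of a paraboloid on $2Q$.* Let $A$ be the value of $H'$ at the centre. Since $\sigma\le K^{-3}$ and $N\sigma^2\ge K^6$,
$$\nabla_{u',t'}\Phi=(\omega,\tfrac12\langle A\omega,\omega\rangle)+O(K^{-3}),$$
and the derivatives of $\Phi$ of order $l\ge2$ in $(u',t')$ are $O(K^{-3l})$. Thus $\chi_Qae^{i\Phi}$ is the plane wave of frequency $(\omega,\frac12\langle A\omega,\omega\rangle)$ times a bump function at scale $K^3$. Smoothly truncating this bump to frequencies at most $K^{-2}$ changes it by $O(N^{-\infty})$ in $L^{p_0}$.

We may therefore apply (B) to the functions $\chi_Qe^{-iN\phi(z,\xi_\tau)}F_{\tau'}$, followed by Hölder's inequality with $\sum_{\tau'}M_{\tau'}=M_\tau$. Up to an error $O(N^{-\infty})W_\tau^{p_0/2}$, we get
$$\|\chi_QF_\tau\|_{p_0}^{p_0}\lesssim K^\eta\Big(\sum_{\tau'}\|\chi_QF_{\tau'}\|_{p_0}^2\Big)^{p_0/2}\le K^\eta M_\tau(Q)^{2/d}\sum_{\tau'}M_{\tau'}(Q)^{-2/d}\|\chi_QF_{\tau'}\|_{p_0}^{p_0}.$$
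Divide by $M_\tau(Q)^{2/d}$ and sum over $Q$ and $\tau$. The errors are acceptable because $M_\tau(Q)\gtrsim\delta^mW_\tau$. This proves (9). ∎

## 4. The geometry of tubes

### 4.1 Bushes at every angular scale

Partition $Q_0$ into cubes $B$ of side $1/K$. The following is the bush removal of Bourgain and Wolff (see [Wo]), run separately in every dyadic cube of directions.

**Lemma 4.** *There is a relation $y\sim B$ such that each tube is related to $O(\log N)$ cubes and, for every $B$ and all $z,z'\in B$,*
$$w\{y\not\sim B:\ y\text{ passes through }z\text{ and }z'\}\lessapprox(\delta+|z-z'|)^{-d/2}. \tag{10}$$

*Proof.* Fix a dyadic cube $\tau$ of side $\sigma\in[\delta,1]$, and put $b=(\sigma/\delta)^{d/2}$. By (7), the tubes with direction in $\tau$ have total weight $O(b^2)$. As long as there is a point such that the remaining ones through it have weight greater than $b$, remove those tubes. Call them a *bush*, and call the point its *root*. This produces $O(b)$ bushes.

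Do this independently for each $\tau$. Declare $y\sim B$ if $B$ is within $1/K$ of the root of a bush containing $y$. A tube lies in at most one bush for each $\sigma$, so it is related to $O(\log N)$ cubes.

Let $z\in B$, and consider the tubes $y\not\sim B$ through $z$ with direction in $\tau$. Those in no bush of $\tau$ have weight at most $b$. Those in a given bush also pass through a root at distance at least $1/K$ from $z$. By (5) and (7), they have weight $\lessapprox1$. So the total weight is $\lessapprox(\sigma/\delta)^{d/2}$.

Finally, by (5), the directions of the tubes through $z$ and $z'$ lie in $\lessapprox1$ cubes $\tau$ of side $\sigma\sim\delta/(\delta+|z-z'|)$. This gives (10). ∎

### 4.2 The polynomial Wolff axiom

Let $Y\subset[-1,1]^d\times[-C,C]^d$ be a cube and $J\subset[-\frac12,\frac12]$ an interval, both of side $1/K$. Call $(Y,J)$ *good* if Bourgain's condition holds at $(\gamma(y,t),t,\xi_y)$ for all $(y,t)\in Y\times J$. Fix a good pair for the rest of this section.

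Let $\tilde\gamma$ be a Taylor polynomial of $\gamma$ of degree $O(n/\eta)$ with $\|\gamma-\tilde\gamma\|_{C^1(Y\times J)}\le\delta^n$. Put $\Gamma_y(t)=(\tilde\gamma(y,t),t)$.

The next lemma is the only place where Bourgain's condition is used. Its proof is the Jacobian argument of Katz and Rogers [KR], together with the observation from [GWZ] that $H$ moves along a line. Integrating over a graph removes the need for Gromov's algebraic lemma.

**Lemma 5.** *Let $S\subset\mathbb R^n$ be tame and $I\subset J$ an interval. Let $\Xi$ be a $\delta$-separated set, each element of which is the direction of some $y\in Y$ with*
$$\{(x,t):t\in I,\ |x-\gamma(y,t)|\le\delta\}\subset S.$$
*Then $\#\Xi\lesssim\delta^{-d}|I|^{-n}|S|$.*

*Proof.* Assume $\Xi\ne\emptyset$, so that $|S|\gtrsim\delta^d|I|$. The set $\{y\in Y:\Gamma_y(I)\subset S\}$ is tame. Let $U$ be its set of directions. Perturbing each element of $\Xi$ by a small multiple of $\delta$ shows that $|U|\gtrsim\delta^d\#\Xi$.

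Let $\Sigma\subset Y$ be the graph of a tame section of this set over $U$. After removing a null set from $U$, it is a $C^1$ manifold of dimension $d$. By the covering bound in (D), $\mathcal H^d(\Sigma)\lesssim1$.

Fix $y\in\Sigma$. Bourgain's condition says that $H'/|H'|$ is constant in $t$. Hence
$$H(y,t)=A_0+s(t)A_1,\qquad s'\sim1,\quad|\det A_1|\sim1.$$
Take determinants in an orthonormal basis of $T_y\Sigma$. Then $\det(dv-(A_0+sA_1)d\xi)$ is a polynomial in $s$ of degree $d$, with leading coefficient $\pm\det A_1\det d\xi$. For a monic polynomial of degree $d$, the integral of its modulus over an interval of length $r$ is $\gtrsim r^{d+1}$. So (3) gives
$$|I|^n|\det d\xi|\lesssim\int_I|\det d_y\gamma|\,dt\lesssim\int_I|\det d_y\tilde\gamma|\,dt+\delta^n|I|.$$

Integrate over $\Sigma$ and use the area formula. The left side gives $|I|^n|U|$. The map $\tilde\gamma(\cdot,t)$ sends $\Sigma$ into the slice of $S$ at height $t$. Each of its fibres is tame, so contains $O(1)$ regular points, since these are isolated in the fibre. Thus $|I|^n|U|\lesssim|S|+\delta^n|I|\lesssim|S|$. ∎

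*Remark.* The proof uses only smoothness, the invertibility of $\nabla_x\nabla_\xi\phi$ and $H'$, and Bourgain's condition along the curves. Take $I=J$ and sum over $O(K^{2d})$ cubes $Y$. Then $S$ contains $\lesssim_\epsilon\delta^{1-n-\epsilon}|S|$ direction-separated $\delta$-tubes, which is [GWZ, Theorem 1.2].

### 4.3 The incidence estimate

The descent through varieties of decreasing dimension below follows Guth [G]. The factor $1-1/n$ at each step is that of Hickman and Rogers [HR].

**Proposition 6.** *Let $\mathbb T\subset Y$ be a set of tubes. Let $E\subset Q_0$ be a nonempty $\delta$-separated set with times in $J$. Suppose that $\mu>0$ and, for all $z,z'\in E$,*
$$\mu\le w(\mathbb T(z))\le2\mu,\qquad w(\mathbb T(z)\cap\mathbb T(z'))\lessapprox(\delta+|z-z'|)^{-d/2}.$$
*Then $L=\mu\,\#E/w(\mathbb T)$ satisfies $\mu^2L^{\beta d}\lessapprox\delta^{-3d/2}$.*

*Proof.* A *configuration* $\mathcal I$ is a nonempty set of pairs $(z,y)$ with $z\in E$ and $y\in\mathbb T(z)$. Give the pair $(z,y)$ the mass $w_y$. Write:

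- $|\mathcal I|$ for the total mass;
- $P(\mathcal I)$ for the number of points that occur;
- $W(\mathcal I)$ for the total weight of the tubes that occur;
- $L(\mathcal I)=|\mathcal I|/W(\mathcal I)$ for the weighted average number of points on a tube.

In a ball of radius $r\ge\delta$, a tube passes through $\lessapprox r/\delta$ points of $E$. In particular $1\le L(\mathcal I)\lessapprox\delta^{-1}$. Call $\mathcal I$ *rich* if each of its points carries mass $\gtrapprox\mu$. For a rich configuration,
$$L(\mathcal I)W(\mathcal I)\lesssim\mu P(\mathcal I)\lessapprox L(\mathcal I)W(\mathcal I). \tag{11}$$

Let $k=\lfloor d/2\rfloor$. We construct rich configurations $\mathcal I_n\supset\dots\supset\mathcal I_k$, with parameters $P_j,W_j,L_j$. The points of $\mathcal I_j$ will lie within $O(K\delta)$ of a tame set $Z_j$ of dimension at most $j$, and we will have
$$W_j\lessapprox\delta^{-d}L_j^{\,j-n}\qquad(k\le j\le n), \tag{12}$$
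$$P_{j-1}L_{j-1}^{-j}\lessapprox P_jL_j^{-j}\qquad(k<j\le n). \tag{13}$$
Let $\mathcal I_n$ consist of all pairs, and let $Z_n=\mathbb R^n$. Then $L_n\ge L$, and (12) holds by (7). Now suppose that $\mathcal I_j$ is given, with $j>k$.

*Step 1: lowering the dimension.* Among the restrictions of $\mathcal I_j$ to nonempty subsets of its points, choose $\mathcal I$ to minimise $P(\mathcal I)L(\mathcal I)^{\eta-j}$. It is rich. Since $L_j^\eta\lessapprox1$,
$$P(\mathcal I)L(\mathcal I)^{-j}\lessapprox P_jL_j^{-j}. \tag{14}$$

By (D), $Z_j$ is the union of a lower-dimensional set $Z'$ and $O(1)$ graphs. Assign each point of $\mathcal I$ to one of these pieces within $O(K\delta)$ of it.

Consider one graph, of a map $g$ on an open set $U\subset\mathbb R^j$. For the points $z$ assigned to it, choose distinct $u_z\in U$ with $|z-(u_z,g(u_z))|\lesssim K\delta$. Apply (C) to the $u_z$, with degree $D$, and let $V$ be the zero set. Call $z$ *cellular* if $\operatorname{dist}(u_z,V)>CK\delta$. Here $C$ is so large that, whenever $y$ passes through such a point $z$, the projection of $\Gamma_y$ to $\mathbb R^j$ enters the cell of $u_z$. Each projected curve is polynomial of bounded degree, so it enters $O(D)$ cells.

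Suppose that the cellular points, over all the graphs, carry at least half of $|\mathcal I|$. Group them by cell. The values of $W$ for the groups sum to $O(D)W(\mathcal I)$. So some group gives a restriction $\mathcal I'$ with
$$L(\mathcal I')\gtrsim D^{-1}L(\mathcal I),\qquad P(\mathcal I')\lesssim D^{-j}P(\mathcal I),$$
with constants independent of $D$. Passing to $\mathcal I'$ multiplies $PL^{\eta-j}$ by $O(D^{-\eta})$. For a large constant $D$ this contradicts minimality.

Fix such a $D$. The noncellular points then carry at least half of $|\mathcal I|$. Let $Z_{j-1}$ be the union of $Z'$, the frontiers of the graphs, and the parts of the graphs over their sets $V$. It is tame of dimension at most $j-1$.

Every noncellular point is within $O(K\delta)$ of $Z_{j-1}$. This is clear for points assigned to $Z'$. For the others, follow the segment from $u_z$ to the nearest point of $V$ until it reaches $V$ or leaves $U$, and use the bound on the derivative of $g$.

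*Step 2: localising.* For each tube $y$, the set
$$\{t\in J:\operatorname{dist}(\Gamma_y(t),Z_{j-1})\le C'K\delta\}$$
consists of $O(1)$ intervals. If $C'$ is large, the time of each noncellular pair $(z,y)$ lies in one of these intervals, of length at least $\delta$.

Choose $r\ge\delta$ so that the pairs whose interval has length in $[r,2r]$ have mass at least $c|\mathcal I|/\log N$, and keep only these. Then delete the points that retain less than the fraction $c/(2\log N)$ of their mass in $\mathcal I$. What remains is rich and has mass $\gtrapprox|\mathcal I|$.

Cut space into cubes of side $r$. The remaining points of each tube lie in $\lessapprox1$ cubes. So the restriction to some cube is a rich configuration $\mathcal I_{j-1}$ with $L_{j-1}\gtrapprox L(\mathcal I)$. Since $P_{j-1}\le P(\mathcal I)$, (14) gives (13).

Let $S$ be the intersection of the $O(K\delta)$-neighbourhood of $Z_{j-1}$ with a ball of radius $O(Kr)$ around this cube. By (D), $|S|\lessapprox r^{j-1}\delta^{n-j+1}$. Every tube of $\mathcal I_{j-1}$ satisfies the hypothesis of Lemma 5 for one of $O(1)$ fixed intervals $I$ of length $r/3$. With (7), this gives
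$$W_{j-1}\lessapprox\delta^{-d}(\delta/r)^{n-j+1}.$$
Since $L_{j-1}\lessapprox r/\delta$, we obtain (12) for $j-1$. This completes the construction.

*Step 3: combining the levels.* Put $G_j=\delta^{-d}L_j^j/W_j$. By (12), $G_j\gtrapprox L_j^n$. By (11) and (13),
$$G_{j-1}\gtrapprox G_j/L_j\gtrapprox G_j^{1-1/n}.$$
Since $n-k=1+\lfloor n/2\rfloor$, it follows that
$$G_k\gtrapprox L^{\,n(1-1/n)^{n-k}}=L^{\beta d}. \tag{15}$$

*Step 4: counting pairs of points.* Suppose the tube $y$ has $\ell_y$ points in $\mathcal I_k$. A ball of radius $r\ge\delta$ contains $\lessapprox r/\delta$ of them. So, summing over ordered pairs of these points,
$$\sum_{z,z'}(1+|z-z'|/\delta)^{d/2}\gtrapprox\ell_y^{2+d/2}.$$
Multiply by $w_y$ and sum over $y$. Jensen's inequality, the two-point hypothesis and (11) give
$$W_kL_k^{2+d/2}\le\sum_yw_y\ell_y^{2+d/2}\lessapprox\delta^{-d/2}P_k^2\lessapprox\delta^{-d/2}(L_kW_k/\mu)^2.$$
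As $k\le d/2$, this yields $\mu^2\lessapprox\delta^{-d/2}W_kL_k^{-k}=\delta^{-3d/2}/G_k$. Now apply (15). ∎

## 5. Induction on scales

Let $\mathbf C(N)$ be the least constant such that
$$\int_{Q_0}|T_Nf|^p\le\mathbf C(N)\,N^{-n}\|f\|_2^2\,[f]_N^{p-2}$$
for all admissible pairs and all $f$. It is bounded for bounded $N$. By (2), every cube $Q$ of side $r\in[1/N,1]$ satisfies
$$\int_Q|T_Nf|^p\le\mathbf C(rN)\,N^{-n}\|f\|_2^2\,[f]_N^{p-2}. \tag{16}$$

**Proposition 7.** *$\mathbf C(N)\lesssim_\epsilon N^\epsilon$ for every $\epsilon>0$.*

*Proof.* Let $f$ be supported in $\Omega$ with $[f]_N=1$. On each cube $B$, split the tubes into those related to $B$ by Lemma 4 and the rest.

*Related tubes.* By (16) and (7),
$$\sum_B\int_B|T_Nf_{\{y\sim B\}}|^p\lesssim\mathbf C(N/K)N^{-n}\sum_B\delta^dw\{y\sim B\}\lesssim(\log N)\,\mathbf C(N/K)N^{-n}\|f\|_2^2. \tag{17}$$

*Unrelated tubes.* Fix $B$, with time interval $J$. Sort the tubes $y\not\sim B$ into $O(K^{2d})$ cubes $Y$ of side $1/K$. Let $\mathbb T$ be one such group, and define $F,W,M$ as in Lemma 3. We claim that
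$$\int_B|F|^p\lessapprox\delta^{3d+2}W. \tag{18}$$
Note that $|F|\lesssim1$ by (7).

Suppose first that $(Y,J)$ is not good. Then $a$ vanishes near a point $(\gamma(y_0,t_0),t_0,\xi_{y_0})$ with $(y_0,t_0)\in Y\times J$. By Taylor's theorem, $a=O(N^{-\infty})$ within distance $O(1/K)$ of that point. This covers $a(z,\xi)$ whenever $y\in\mathbb T$ passes through $z\in B$ and $\xi\in\operatorname{supp}\psi_y$. With (6), we get $F=O(N^{-\infty})W^{1/2}$ on $B$, and (18) follows.

Now let $(Y,J)$ be good. Cut $B$ into equal cubes $Q_z$, with centres $z$ and side between $\delta$ and $2\delta$. On $Q_z$,
$$M\lesssim w(\mathbb T(z))+N^{-10n}W.$$
Since $|F|^p\lesssim|F|^2\lesssim M$ by (8), we may ignore the cubes with $w(\mathbb T(z))\le N^{-10n}W$. The others fall into $O(\log N)$ classes, on each of which $\mu\le w(\mathbb T(z))\le2\mu$ for some $\mu$. Fix a class. Let $E$ be its set of centres and $X$ the union of its cubes, and put $L=\mu\,\#E/W$.

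On $Q_z$, the tubes outside $\mathbb T(z)$ contribute $O(N^{-\infty})W^{1/2}$. So the fixed-time $L^2$ bound in (A), with (7), gives $\int_{Q_z}|F|^2\lesssim\delta\cdot N^{-d}\cdot\delta^d\mu$. This and Lemma 3 give
$$\int_X|F|^2\lesssim\delta^{3d+2}W\cdot\delta^{-1}L,\qquad\int_X|F|^{p_0}\lessapprox\delta^{3d+2}W\cdot\delta^2\mu^{2/d}.$$
Put $\alpha=2\beta/(2\beta+1)$, so that $p=(2\alpha+p_0)/(1+\alpha)$. By Hölder's inequality,
$$\int_X|F|^p\lessapprox\delta^{3d+2}W\,\big(\delta^{2-\alpha}\mu^{2/d}L^\alpha\big)^{1/(1+\alpha)}. \tag{19}$$

The case $z=z'$ of (10), and Proposition 6, give respectively
$$\mu^{2/d}\lessapprox\delta^{-1},\qquad\mu^{2/d}L^\beta\lessapprox\delta^{-3/2}.$$
Bernoulli's inequality gives $\beta\ge\frac12$, so $\alpha\le\beta$. Take the geometric mean of the two bounds, with weight $\alpha/\beta$ on the second:
$$\mu^{2/d}L^\alpha\lessapprox\delta^{-1-\alpha/(2\beta)}=\delta^{\alpha-2}.$$
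Inserting this in (19) proves (18).

*Closing the induction.* By (7), $\delta^{3d+2}W\lesssim N^{-n}\|f\|_2^2$. Summing over $B$ and $Y$ costs a power of $K$. Together with (17), this gives, for large $N$,
$$\mathbf C(N)\lesssim(\log N)\,\mathbf C(N/K)+N^{\kappa\eta},$$
where $\kappa\ge1$ depends only on $n$. Since $K^{-\kappa\eta}\log N\to0$, induction on $N$ gives $\mathbf C(N)\lesssim N^{\kappa\eta}$. Finally, $\eta$ is arbitrarily small. ∎

## 6. Removing the loss

We use a version of Tao's sparse-ball argument [T]. Let $(\phi,a)$ be admissible, with $|a|\le1$ and $a$ supported in $Q_0\times\Omega$. Write $B_R(z)$ for the ball of radius $R/N$ about $z$. By Proposition 7 and (16), for $|f|\le1_\Omega$ and $R\ge1$,
$$\int_{B_R(z)}|T_Nf|^p\lesssim_\epsilon R^\epsilon N^{-n}\|f\|_2^2. \tag{20}$$

Fix such an $f$ and $0<h\le1$. Put $X=\{|T_Nf|>h\}$ and $X'=\{|T_Nf|>h/2\}$. By (A) and $p_0\le4$, we have $|X'|\lesssim h^{-4}N^{-n}$. Also $T_Nf$ is $O(N)$-Lipschitz. So with $\Lambda=Ch^{-n-4}$ and $C$ large,
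$$|X'|\le\Lambda\,|X'\cap B_1(z)|\qquad(z\in X). \tag{21}$$

Fix a large integer $s$. By (21) and pigeonholing, for each $z\in X$ one of the radii $R=\Lambda^{10^i}$, $0\le i<s$, satisfies
$$|X'\cap B_{R^{10}}(z)|\le\Lambda^{1/s}|X'\cap B_R(z)|.$$
Let $X_R$ be the set of $z\in X$ for which a given $R$ works. Let $\{z_l\}$ be a maximal $R^{10}/N$-separated subset of $X_R$. By (21) it has at most $\Lambda\le R$ elements, and
$$|X_R|\le\Lambda^{1/s}\sum_l|X'\cap B_R(z_l)|. \tag{22}$$

Cut $\Omega$ into equal cubes of side $\sim R^{-2}$. On each cube, let $f_l$ be the orthogonal projection of $f$ onto the function $e^{-iN\phi(z_l,\cdot)}$. Then $|f_l|\le1_\Omega$.

By (4) and van der Corput's lemma in one variable, the normalised inner product on a cube of two different such exponentials is
$$O\big(R^2(N|z_l-z_{l'}|)^{-1/2}\big)=O(R^{-3}).$$
Their Gram matrix therefore has norm $O(1)$, and so $\sum_l\|f_l\|_2^2\lesssim\|f\|_2^2$.

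The function $(f-f_l)e^{iN\phi(z_l,\cdot)}$ has mean zero on each cube. For $z\in B_R(z_l)$, the function $e^{iN(\phi(z,\cdot)-\phi(z_l,\cdot))}a(z,\cdot)$ is $O(R)$-Lipschitz. Hence $T_N(f-f_l)(z)=O(1/R)$, which is at most $h/4$ if $C$ is large. So $|T_Nf_l|>h/4$ on $X'\cap B_R(z_l)$.

Apply (20) to each $f_l$, use (22), and sum over the $s$ values of $R$:
$$|X|\lesssim_{s,\epsilon}\Lambda^{1/s+10^s\epsilon}\,h^{-p}N^{-n}\|f\|_2^2.$$
Given $q>p$, choose $s$ large and then $\epsilon$ small, and integrate against $h^{q-1}dh$ over $(0,1]$. This gives
$$\|T_Nf\|_q^q\lesssim N^{-n}\|f\|_2^2\qquad(|f|\le1_\Omega).$$
This proves (1). It also gives restricted type $(q,q)$ for every $q>p$, so Marcinkiewicz interpolation completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

As in [B, GWZ], we compress short tubes by a rank-one choice of positions and use random signs. Choosing the family of curves to be flat in position–velocity coordinates makes the volume estimate elementary.

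Failure of Bourgain's condition is an open property. So we may assume it fails at $(0,\xi_0)$ with $a(0,\xi_0)\ne0$. After a rotation, $\nabla_x\nabla_\xi\phi$ is invertible there. We work near this point, where $\gamma$ and $H$ are defined and (3) holds.

By (3) and the invertibility of $H'$, the pair $\zeta=(\gamma(y,0),\partial_t\gamma(y,0))$ is a local coordinate system for $y$. In these coordinates $\gamma=\zeta_1+t\zeta_2+t^2g(\zeta,t)$ with $g$ smooth. Hence
$$\nabla_\zeta^2\gamma=O(t^2). \tag{23}$$

Take a curve $y_*$ through $z=0$ with direction $\xi_*$ near $\xi_0$. Along it write
$$H(t)-H(0)=H'(0)G(t),\qquad G(t)=t\,\mathrm{Id}+t^2A+O(t^3).$$
The matrix $A$ is not scalar. So there are vectors $u,b$, bounded uniformly in $\xi_*$, with $b\cdot u=0$ and $b\cdot Au=1$. Since $G^{-1}=t^{-1}\mathrm{Id}-A+O(t)$,
$$\det(G+ub^T)=\det G\,(1+b\cdot G^{-1}u)=O(t^{d+1}).$$
For $|t|\le\rho\ll1$, the singular values of $G+ub^T$ thus satisfy $s_1\lesssim1$, $s_2,\dots,s_d\lesssim\rho$, and $\prod s_i\lesssim\rho^{d+1}$. Expanding the product gives
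$$\prod_i(s_i+\rho^3)\lesssim\rho^{d+1}. \tag{24}$$

Let $\mathcal D$ be the $d$-dimensional disc of radius $\rho$ about $y_*$ that is flat in the coordinates $\zeta$ and tangent to the plane
$$dv=(H(0)-H'(0)ub^T)\,d\xi.$$
Its directions cover a ball of radius $\sim\rho$ about $\xi_*$. By (3), on this plane
$$d_y\gamma=-(\nabla_x\nabla_\xi\phi)^{-1}H'(0)(G+ub^T)\,d\xi.$$
Put $\delta=\rho^4$. By (23), for $|t|\le\rho$ the set $\gamma(\mathcal D,t)$ lies within $O(\delta)$ of an ellipsoid with semi-axes $O(\rho s_i)$. By (24), its $\delta$-neighbourhood has volume $O(\rho^{2d+1})$.

Use $O(\rho^{-d})$ such discs to cover a fixed neighbourhood of $\xi_0$ with directions. From them choose $\sim\delta^{-d}$ curves $y$ with $\delta$-separated directions. The tubes $\{|t|\le\rho,\ |x-\gamma(y,t)|\le\delta\}$ have volumes summing to $\sim\rho$, but their union $X$ has $|X|\lesssim\rho^{n+1}$.

Put $N=\delta^{-2}=\rho^{-8}$ and $f_y=e^{-iNv_y\cdot\xi}1_{\{|\xi-\xi_y|\le c\delta\}}$, with $c$ small. On the tube of $y$ the phase of the integral is nearly constant in $\xi$, so $|T_Nf_y|\gtrsim\delta^d$ there.

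Suppose (1) holds for some $q\ge2$. Apply it to $\sum\pm f_y$, and use Khintchine's and Hölder's inequalities:
$$N^{-d}\rho\lesssim\int_X\sum_y|T_Nf_y|^2\lesssim|X|^{1-2/q}N^{-2n/q}.$$
This gives $\rho^{-7}\lesssim\rho^{-(7n-1)(1-2/q)}$. Letting $\rho\to0$, we obtain $q\ge\frac{2(7n-1)}{7n-8}$. Exponents $q<2$ are excluded too, since (1) for one exponent implies it for all larger ones. ∎
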